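\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Op}{\Omega_{\rm p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{A short construction of higher-order boundary layers \\ for Stokes systems over rough boundaries}
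\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}\ We give a short proof of the theorem of Higaki and Zhuge on boundary layer correctors of arbitrary order for the Stokes system over a periodic John boundary, with all the accompanying estimates. The proof is an induction on the tangential degree in which every cell problem has finite energy. It rests on two elementary facts: a polynomial vector field on a hyperplane has a harmonic, divergence-free polynomial extension, and a square-integrable periodic polyharmonic function decays exponentially. As an application, we recover their optimal large-scale regularity estimate and their Liouville theorem by compactness, without using the large-scale Lipschitz estimate.

\section{Introduction}

\subsection{Motivations}

Near a flat wall, a Stokes flow with the no-slip condition is described to any order by its Taylor polynomials. Near a rough wall these polynomials have the wrong boundary values, and boundary layers must be added to correct them. This paper is about the construction of such layers.

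Let $d\ge2$ and write points of $\R^d$ as $(x,y)\in\R^{d-1}\times\R$. The fluid fills an open set $\Omega$ with boundary $\Gamma$, on which we impose two conditions:
\begin{itemize}
\item Thickness:
\begin{equation}\label{thick}
\R^d_+:=\{y>0\}\subset\Omega\subset\{y>-1\};
\end{equation}
\item Periodicity:
\begin{equation}\label{periodic}
\Omega+(2\pi z,0)=\Omega\quad\text{for all } z\in\Z^{d-1}.
\end{equation}
\end{itemize}
With $Q_R=(-R,R)^d$ and $B_{R,+}=Q_R\cap\Omega$, the local problem is
\begin{equation}\tag{S}\label{S}
\left\{
\begin{array}{ll}
-\Delta u+\nabla p=0&\text{in } B_{R,+}\\
\nabla\cdot u=0&\text{in } B_{R,+}\\
u=0&\text{on } \Gamma\cap Q_R.
\end{array}
\right.
\end{equation}
The boundary layer of a polynomial vector field $P$ is a solution, of lower growth than $P$, to
\begin{equation}\tag{BL}\label{BL}
\left\{
\begin{array}{ll}
-\Delta v+\nabla q=0&\text{in } \Omega\\
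\nabla\cdot v=0&\text{in } \Omega\\
v+P=0&\text{on } \Gamma.
\end{array}
\right.
\end{equation}

When $P$ depends only on $y$, problem \eqref{BL} is periodic. It has long been used to derive wall laws; see \cite{APV98,JM01}, and \cite{BM10} for higher-order laws in a scalar model. Boundary layers entered the regularity theory of rough domains through the work of Kenig and Prange \cite{KP15} on elliptic systems and of Higaki and Prange \cite{HP20} on fluids. Higaki, Prange and Zhuge \cite{HPZ} allowed John boundaries, and solved \eqref{BL} for data growing linearly in $x$.

The general case is due to Higaki and Zhuge \cite{HZ}. They solved \eqref{BL} for polynomials of any degree and deduced a large-scale Taylor expansion for \eqref{S}. Their construction goes through a hierarchy of cell problems with unbounded solutions, and carries explicit Fourier representations through the hierarchy. Our purpose is to show that neither is needed. The theorems below are theirs, and our contribution is the simpler proof.

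\subsection{Assumptions and statements of results}

The geometric hypothesis is that of \cite{HPZ,HZ}.

\begin{definition}\label{def.John}
\begin{enumerate}[(i)]
\item A bounded open set $D$ is a {\it John domain} with center $X_0\in D$ and constant $L$ if each $X\in D$ is joined to $X_0$ by an $L$-Lipschitz path $\sigma:[0,|X-X_0|]\to D$, starting at $X$, such that ${\rm dist}(\sigma(t),\partial D)\ge t/L$.
\item An open set $\Omega$ satisfying \eqref{thick} and \eqref{periodic} is a {\it periodic bumpy John domain} with constant $L$ if, for all $X\in\{y=0\}$ and $R\ge1$, there is a John domain $\Omega_R(X)$ with center $X+R\e_d$ and constant $L$ such that
$$\Omega\cap(X+Q_R)\subset\Omega_R(X)\subset\Omega\cap(X+Q_{2R}).$$
\end{enumerate}
\end{definition}

Let $\mathcal{P}_{m,0}$ be the space of polynomials of degree at most $m$ that vanish on $\{y=0\}$. The main theorem reads as follows.

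\begin{theorem}[{\cite[Theorem 1.3]{HZ}}]\label{thm.bl}
Let $\Omega$ be a periodic bumpy John domain and $m\ge1$. There is a linear map $\mathscr{S}:\mathcal{P}_{m,0}^d\to H^1_{\rm loc}(\overline\Omega)^d\times L^2_{\rm loc}(\overline\Omega)$ such that $(v,q)=\mathscr{S}[P]$ is a weak solution of \eqref{BL} and $v$ grows more slowly than $P$. Precisely, if $P$ has degree $k\ge1$, then $\|v\|_{\ul{L}^2(B_{r,+})}=O(r^{k-1})$ for $r\ge1$, and $|v(x,y)|=O(|(x,y)|^{k-1})$ for $y\ge2$.
\end{theorem}

The structure of $\mathscr{S}[P]$ and its estimates are given in Proposition \ref{prop.bl}, which contains every assertion of \cite[Proposition 3.1]{HZ}. Our correctors have two further properties: the polynomial part of the velocity is harmonic, and the pressure has no polynomial part.

For the application, let $\cS_m(\R^d_+)$ be the space of {\it Stokes polynomials}. These are the polynomial solutions $(P,Q)$ of the Stokes equations with $P\in\mathcal{P}_{m,0}^d$. The corresponding {\it heterogeneous Stokes polynomials} form the space
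$$\cS_m(\Omega)=\{(P,Q)+\mathscr{S}[P]~|~(P,Q)\in\cS_m(\R^d_+)\}.$$

\begin{theorem}[{\cite[Theorem 1.4]{HZ}}]\label{thm.reg}
Let $\Omega$ be a periodic bumpy John domain with constant $L$, and let $m\ge1$, $R>1$. For every weak solution $(u,p)$ of \eqref{S} there are $(w,\pi)\in\cS_m(\Omega)$ and $c_p\in\R$ such that, for all $r\in(1,R/2)$,
\begin{equation*}
\|\nabla u-\nabla w\|_{\ul{L}^2(B_{r,+})}+\|p-\pi-c_p\|_{\ul{L}^2(B_{r,+})}\le C\Big(\frac rR\Big)^m\|\nabla u\|_{\ul{L}^2(B_{R,+})}.
\end{equation*}
The constant $C$ depends only on $d$, $L$ and $m$.
\end{theorem}

\begin{remark}
No result of \cite{HZ} or \cite{HPZ} is used in the proofs. Besides textbook analysis, Theorem \ref{thm.bl} needs only the solvability of the divergence equation in a bounded John domain \cite{ADM06}. Theorem \ref{thm.reg} also needs the classical smoothness of Stokes flows at a flat wall. We do not revisit the wall laws that are derived from these theorems in \cite[Section 5]{HZ}.
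\end{remark}

\subsection{Key ideas of the proof of Theorem \ref{thm.bl}}

As in \cite{HPZ,HZ}, we use polynomials in $x$ with periodic coefficients. This class goes back to Avellaneda and Lin \cite{AL89} and Moser and Struwe \cite{MS92}. It is useful because a periodic operator commutes with multiplication by $x^\alpha$ up to terms of lower degree. One can therefore try to remove an error of degree $n$ in $x$ by cell problems, at the price of a new error of degree $n-1$.

The obstacle is that a cell solution tends to a constant vector $c$ as $y\to\infty$, and $x^\alpha c$ is in general not a Stokes flow. The new error then fails to decay. In \cite{HZ} this error is fed into the next cell problem, so that cell solutions grow in $y$ and need correctors of their own. We make two changes.

\begin{itemize}
\item {\it The tail is replaced by an exact solution.} In place of $x^\alpha c$ we use a harmonic, divergence-free polynomial that equals $x^\alpha c$ on $\{y=0\}$. For $d=2$, for instance, $(x^2,0)$ becomes $(x^2-y^2,-2xy)$. The replacement changes only terms of lower degree in $x$, and the tail no longer produces any error far from the wall. Every cell problem then has finite energy.

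\item {\it Decay comes from polyharmonicity.} We record only one fact about each coefficient: it is in $L^2$ and is annihilated by a power of $\Delta$ in $\{y>1\}$. The Stokes equations visibly preserve polyharmonicity. Exponential decay follows from the equivalence of two norms on a finite-dimensional space.
\end{itemize}

One variational lemma (Lemma \ref{lem.cell}) and two product-rule identities (Lemma \ref{lem.ind}) then finish the proof. They replace the explicit half-space solution formula, the recursion and the four-step induction of \cite[Lemmas 3.3 and 3.4, Proposition 3.5, Appendix]{HZ}.

\subsection{Notations and definitions}

\noindent\underline{\it Weak solutions.} A weak solution of \eqref{BL} is a pair in $H^1_{\rm loc}(\overline\Omega)^d\times L^2_{\rm loc}(\overline\Omega)$ that satisfies the equations in the sense of distributions, with $\psi(v+P)\in H^1_0(\Omega)^d$ for all $\psi\in C_0^\infty(\R^d)$. A weak solution of \eqref{S} is a pair in $H^1(B_{R,+})^d\times L^2(B_{R,+})$ that satisfies the equations in the sense of distributions, with $\psi u\in H^1_0(\Omega)^d$ for all $\psi\in C_0^\infty(Q_R)$.\footnote{For \eqref{S}, the space printed in \cite{HZ} is $H^1_0(Q_R)$. We read the no-slip condition as it is stated there for \eqref{BL}. Otherwise it would impose nothing on a slit in $\Omega$.} Fields with the no-slip condition are extended by zero outside $\Omega$.

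\noindent\underline{\it Operators.} The Laplacian in $x$ is $\Delta'$, and the standard basis of $\R^d$ is $\e_1,\dots,\e_d$. We set
$$\cL(v,q)=(-\Delta v+\nabla q,\ \nabla\cdot v).$$

\noindent\underline{\it Norms.} We write $\|f\|_{\ul{L}^2(E)}^2=|E|^{-1}\int_E|f|^2$. For a polynomial $P$, the sum of the absolute values of its coefficients is $[P]$.

\noindent\underline{\it Constants.} A constant $C$ depends only on $d$, $L$ and the integers (degrees and orders) in the statement at hand.

\subsection{Organization of the paper}

Section \ref{sec.poly} contains two lemmas on polynomials. Theorem \ref{thm.bl} is proved in Section \ref{sec.bl}. Section \ref{sec.reg} treats Theorem \ref{thm.reg} and the Liouville theorem.

\section{Stokes polynomials}\label{sec.poly}

The first lemma provides the exact solutions that replace the tails.

\begin{lemma}\label{lem.ext}
Let $a:\R^{d-1}\to\R^d$ be a polynomial of degree at most $n$. There is a polynomial $U:\R^d\to\R^d$ of degree at most $n$, with $[U]\le C[a]$, such that
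$$\Delta U=0,\qquad\nabla\cdot U=0,\qquad U(x,0)=a(x).$$
Moreover, $U-a$ and $\partial_yU$ have degree at most $n-1$ in $x$.
\end{lemma}

\begin{proof}
The classical finite sum
$$h(x,y)=\sum_{j\ge0}\frac{(-1)^jy^{2j+1}}{(2j+1)!}(\Delta')^ja(x)$$
is harmonic, has degree at most $n+1$, and satisfies $h=0$, $\partial_yh=a$ on $\{y=0\}$. Put
$$U=\partial_yh+\nabla h_d-(\nabla\cdot h)\e_d.$$
Then $U$ is harmonic and $\nabla\cdot U=\Delta h_d=0$. On $\{y=0\}$ we have $U=a+a_d\e_d-a_d\e_d=a$. The last assertion holds because $U-a$ is divisible by $y$.
\end{proof}

The second lemma is standard and is needed only in Section \ref{sec.reg}. For $j\ge1$, let $\cV_j$ be the space of velocities of Stokes polynomials that are homogeneous of degree $j$. Write $Q_r^+=Q_r\cap\R^d_+$.

\begin{lemma}\label{lem.flat}
Let $k\ge1$. Suppose that $\cL(u,p)=0$ in $Q^+_{1/2}$, that $u=0$ on $\{y=0\}$, and that $\|u\|_{H^1(Q^+_{1/2})}+\|p\|_{L^2(Q^+_{1/2})}\le A$. Then there are $P_j\in\cV_j$, $1\le j\le k$, with $[P_j]\le CA$ and
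$$\Big|\nabla u(X)-\sum_{j=1}^k\nabla P_j(X)\Big|\le CA|X|^k,\qquad X\in Q^+_{1/4}.$$
\end{lemma}

\begin{proof}
By boundary regularity for the Stokes system \cite[Chapter IV]{Ga11}, the pair $(u,p)$ is smooth on the closure of $Q^+_{1/4}$, and the $C^{k+1}$ norm of $u$ there is at most $CA$. Let $P_j$ be the Taylor term of $u$ of degree $j$ at the origin. Comparing terms of equal degree in the equations and in the boundary condition shows that $P_j$, paired with the Taylor term of $p$ of degree $j-1$, is a Stokes polynomial. The estimate is Taylor's theorem.
\end{proof}

\section{Higher-order boundary layers}\label{sec.bl}

From now on $\Omega$ is a periodic bumpy John domain with constant $L$. ``Periodic'' means $2\pi\Z^{d-1}$-periodic in $x$, and $\Op=\Omega\cap((-\pi,\pi]^{d-1}\times\R)$ is the period cell. Theorem \ref{thm.bl} will follow by linearity from the next statement.

\begin{proposition}\label{prop.bl}
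Let $P=x^\alpha y^l\e_i$ with $l\ge1$, and let $n=|\alpha|$. Then \eqref{BL} has a weak solution of the form
\begin{equation}\label{form}
v=v_{\rm poly}+v_{\rm het},\qquad (v_{\rm het},q)=\sum_{|\gamma|\le n}x^\gamma(V_\gamma,\Pi_\gamma),
\end{equation}
with the following properties.
\begin{enumerate}[(i)]
\item $v_{\rm poly}$ is a harmonic, divergence-free polynomial of degree at most $n$, and $[v_{\rm poly}]\le C$.
\item $V_\gamma$ and $\Pi_\gamma$ are periodic, $\|V_\gamma\|_{H^1(\Op)}+\|\Pi_\gamma\|_{L^2(\Op)}\le C$, and
$$|V_\gamma|+|\nabla V_\gamma|+|\Pi_\gamma|\le Ce^{-y/2}\quad\text{for } y\ge2.$$
\end{enumerate}
Consequently, for $j=0,1$ and $r\ge1$,
\begin{align}
|\nabla^jv_{\rm poly}(x,y)|&\le C(1+|x|+|y|)^{n-j},\label{est.poly}\\
|\nabla^jv_{\rm het}(x,y)|+|q(x,y)|&\le C(1+|x|)^ne^{-y/2}\quad\text{for } y\ge2,\label{est.pt}\\
\|\nabla^jv_{\rm het}\|_{\ul{L}^2(B_{r,+})}+\|q\|_{\ul{L}^2(B_{r,+})}&\le Cr^{n-1/2},\label{est.het}\\
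\|v\|_{\ul{L}^2(B_{r,+})}\le Cr^n,\qquad\|\nabla v\|_{\ul{L}^2(B_{r,+})}&\le Cr^{n-1/2}.\label{est.v}
\end{align}
\end{proposition}

\subsection{Preliminaries}

\subsubsection*{Function spaces}

In this section $\|\cdot\|$ is the norm of $L^2(\Op)$, and elements of $L^2(\Op)$ are regarded as periodic functions on $\Omega$. Let $\T=(\R/2\pi\Z)^{d-1}$. We fix a smooth function $\chi=\chi(y)$ with $\chi=0$ for $y\le1/2$ and $\chi=1$ for $y\ge1$.

Let $\cH$ be the space of periodic vector fields $V$ such that $\|\nabla V\|<\infty$ and $\psi V\in H^1_0(\Omega)^d$ for all $\psi\in C_0^\infty(\R^d)$. Integrating $\partial_yV$ from height $-1$ gives
\begin{equation}\label{poincare}
\int_\T|V(x,y)|^2\dd x\le(1+y)\|\nabla V\|^2,\qquad y>-1.
\end{equation}
Hence $\cH$ is a Hilbert space with norm $\|\nabla V\|$. For $N\ge1$, define
$$\cD_N=\{f\in L^2(\Op)~|~\Delta^Nf=0\text{ in }\{y>1\}\},$$
and use the same symbol for vector-valued functions. These spaces increase with $N$ and contain every $f\in L^2(\Op)$ that vanishes for $y>1$.

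\subsubsection*{Auxiliary lemmas}

The John condition enters only through the following result; see also \cite{DRS10}.

\begin{theorem}[\cite{ADM06}]\label{thm.bog}
Let $D$ be a John domain with constant $L$, and let $f\in L^2(D)$ have mean zero. There is $b\in H^1_0(D)^d$ with $\nabla\cdot b=f$ and $\|\nabla b\|_{L^2(D)}\le C(d,L)\|f\|_{L^2(D)}$.
\end{theorem}

The size of $D$ plays no role, since both the estimate and the John constant are invariant under dilations. On the unbounded cell, the mean-zero condition can be dropped.

\begin{lemma}\label{lem.div}
For every $g\in L^2(\Op)$ there is $W\in\cH$ with $\nabla\cdot W=g$ and $\|\nabla W\|\le C\|g\|$.
\end{lemma}

\begin{proof}
Extend $g$ by zero to $\T\times\R$, and let $\bar g(y)$ be its mean over $\T$. Since $g-\bar g$ has only horizontal frequencies $|k|\ge1$, Plancherel's theorem gives $\phi\in H^2(\T\times\R)$ with $\Delta\phi=g-\bar g$ and $\|\phi\|_{H^2}\le C\|g\|$. For $\lambda\in\R$, the field
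$$W_1=\chi\,\Big(\nabla\phi+\Big(\lambda+\int_0^y\bar g(t)\dd t\Big)\e_d\Big)$$
belongs to $\cH$, and $g_1=g-\nabla\cdot W_1$ vanishes for $y\ge1$. Because $\int_{\Op}\chi'=(2\pi)^{d-1}$, we can choose $|\lambda|\le C\|g\|$ so that $\int_{\Op}g_1=0$. Then $\|\nabla W_1\|+\|g_1\|\le C\|g\|$.

The John domain $\Omega_4(0)\subset B_{8,+}$ contains $\Op\cap\{y<1\}$. Theorem \ref{thm.bog} gives $b\in H^1_0(\Omega_4(0))^d$ with $\nabla\cdot b=g_1\mathbf{1}_{\Op}$. The translates of $b$ have bounded overlap, so $W=W_1+\sum_{z\in\Z^{d-1}}b(x+2\pi z,y)$ has the required properties.
\end{proof}

The next lemma is the source of all exponential decay.

\begin{lemma}\label{lem.decay}
If $f\in\cD_N$, then $\|e^{y/2}f\|\le C\|f\|$, and $|f|+|\nabla f|\le Ce^{-y/2}\|f\|$ for $y\ge2$.
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $f$ in $x$ satisfies $(\partial_y^2-|k|^2)^Nf_k=0$ on $(1,\infty)$ and is square integrable there. Thus $f_0=0$. For $k\ne0$, we have $f_k(y)=h(|k|(y-1))$ with $h$ in the span of the functions $s^je^{-s}$, $0\le j<N$. All norms on this span are equivalent, so
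$$\int_0^\infty e^s|h(s)|^2\dd s\le C\int_0^\infty|h(s)|^2\dd s.$$
Since $|k|\ge1$, this gives $\int_1^\infty e^{y-1}|f_k|^2\le C\int_1^\infty|f_k|^2$ with $C$ independent of $k$. Summing over $k$ proves the first bound. The second follows from the first and the interior estimate for $\Delta^N$ on unit balls.
\end{proof}

We can now solve the only cell problem that will occur.

\begin{lemma}\label{lem.cell}
Let $F$ (a vector field) and $g$ (a scalar) belong to $\cD_N$. There are $c\in\R^d$, $V\in\cH\cap\cD_{N+2}$ and $\Pi\in\cD_{N+2}$ such that
$$\cL(\chi c+V,\Pi)=(F,g)\quad\text{in }\Omega,$$
and $|c|+\|V\|_{H^1(\Op)}+\|\Pi\|\le CA$, where $A=\|F\|+\|g\|$.
\end{lemma}

\begin{proof}
We begin with the usual variational argument for the Stokes system \cite[Chapter I]{GR86}. By Lemma \ref{lem.decay} and \eqref{poincare},
$$\Big|\int_{\Op}F\cdot\varphi\Big|\le\|e^{y/2}F\|\,\|e^{-y/2}\varphi\|\le CA\|\nabla\varphi\|,\qquad\varphi\in\cH.$$
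Lemma \ref{lem.div} and the Riesz theorem on the divergence-free subspace of $\cH$ give $\widetilde V\in\cH$, with $\nabla\cdot\widetilde V=g$ and $\|\nabla\widetilde V\|\le CA$, such that
$$\ell(\varphi):=\int_{\Op}(\nabla\widetilde V:\nabla\varphi-F\cdot\varphi)$$
vanishes on that subspace. So $\ell(\varphi)$ depends only on $\nabla\cdot\varphi$. By Lemma \ref{lem.div} again, $\ell(\varphi)=\int_{\Op}\Pi\,\nabla\cdot\varphi$ for some $\Pi$ with $\|\Pi\|\le CA$. Taking for $\varphi$ the periodization of a test function in $\Omega$, we obtain $\cL(\widetilde V,\Pi)=(F,g)$ in $\Omega$.

These equations imply
$$\Delta\Pi=\nabla\cdot F+\Delta g,\qquad\Delta\widetilde V=\nabla\Pi-F.$$
Hence $\Delta^{N+1}\Pi=0$ and $\Delta^{N+2}\widetilde V=0$ in $\{y>1\}$. In particular $\nabla\widetilde V\in\cD_{N+2}$, and Lemma \ref{lem.decay} gives $|\nabla\widetilde V|\le CAe^{-y/2}$ for $y\ge2$. As $\widetilde V$ is periodic, there is $c\in\R^d$ with $|\widetilde V-c|\le CAe^{-y/2}$ for $y\ge2$. Together with \eqref{poincare}, this shows that $|c|\le CA$ and that $V=\widetilde V-\chi c$ satisfies $\|V\|_{H^1(\Op)}\le CA$. Finally, $V\in\cH\cap\cD_{N+2}$ because $\chi=1$ for $y\ge1$.
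\end{proof}

\subsection{Proof of Proposition \ref{prop.bl}}

To make the induction close, we allow sources that are polynomials in $x$ with coefficients in $\cD_N$.

\begin{lemma}\label{lem.ind}
Let $(F,g)=\sum_{|\gamma|\le n}x^\gamma(F_\gamma,g_\gamma)$ with $F_\gamma,g_\gamma\in\cD_N$, and put $A=\sum_\gamma(\|F_\gamma\|+\|g_\gamma\|)$. Then $\cL(\tilde v,q)=(F,g)$ has a solution in $\Omega$ of the form
$$(\tilde v,q)=(\chi U,0)+\sum_{|\gamma|\le n}x^\gamma(V_\gamma,\Pi_\gamma).$$
Here $U$ is a harmonic, divergence-free polynomial of degree at most $n$, $V_\gamma\in\cH\cap\cD_{N+2n+2}$, $\Pi_\gamma\in\cD_{N+2n+2}$, and $[U]+\|V_\gamma\|_{H^1(\Op)}+\|\Pi_\gamma\|\le CA$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, for all $N$ at once, starting from the empty sum $n=-1$. Let $n\ge0$ and $|\beta|=n$. Lemma \ref{lem.cell}, applied to $(F_\beta,g_\beta)$, gives $(c,V,\Pi)$. Let $U_\beta$ be the extension of $x^\beta c$ from Lemma \ref{lem.ext}. By the product rule and $\cL(U_\beta,0)=0$,
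\begin{align*}
\cL(x^\beta V,x^\beta\Pi)-x^\beta\cL(V,\Pi)&=\big(-2(\nabla x^\beta\cdot\nabla)V-(\Delta x^\beta)V+\Pi\nabla x^\beta,\ \ V\cdot\nabla x^\beta\big),\\
\cL(\chi U_\beta,0)-x^\beta\cL(\chi c,0)&=\big(-\chi''(U_\beta-x^\beta c)-2\chi'\partial_yU_\beta,\ \ \chi'(U_\beta-x^\beta c)\cdot\e_d\big).
\end{align*}
Both right-hand sides are polynomials in $x$ of degree at most $n-1$, whose coefficients lie in $\cD_{N+2}$ and have norm at most $CA$. For the first, this is because $V,\nabla V,\Pi\in\cD_{N+2}$. For the second, it follows from the last assertion of Lemma \ref{lem.ext}, since $\chi'$ and $\chi''$ vanish for $y\ge1$. Adding the two identities, we get
$$\cL(\chi U_\beta+x^\beta V,\ x^\beta\Pi)=x^\beta(F_\beta,g_\beta)+E_\beta,$$
where $E_\beta$ is a polynomial of the kind just described. Now apply the induction hypothesis, with $(n-1,N+2)$ in place of $(n,N)$, to
$$\sum_{|\gamma|\le n-1}x^\gamma(F_\gamma,g_\gamma)-\sum_{|\beta|=n}E_\beta.$$
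Adding the resulting solution to the pairs constructed above for $|\beta|=n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.bl}]
The pair $(F,g)=\cL((1-\chi)P,0)$ is a polynomial in $x$ of degree at most $n$. Its coefficients are smooth functions of $y$ that vanish for $y\ge1$, so they lie in $\cD_1$. Take $(\tilde v,q)$ from Lemma \ref{lem.ind} and set
$$v=\tilde v-(1-\chi)P.$$
Then $\cL(v,q)=0$, and $v+P=\tilde v+\chi P$ satisfies the no-slip condition. Thus $(v,q)$ is a weak solution of \eqref{BL}. Moreover,
$$v=U+\sum_{|\gamma|\le n}x^\gamma V_\gamma-(1-\chi)(U+P).$$
The last term has degree at most $n$ in $x$, with smooth coefficients that vanish for $y\ge1$. Absorbing it into the $V_\gamma$ gives \eqref{form} with $v_{\rm poly}=U$. Properties (i) and (ii) follow from Lemmas \ref{lem.ind} and \ref{lem.decay}.

The bounds \eqref{est.poly} and \eqref{est.pt} are immediate from (i) and (ii). The set $B_{r,+}$ has volume comparable to $r^d$ and meets at most $Cr^{d-1}$ period cells. Hence $\|x^\gamma f\|_{\ul{L}^2(B_{r,+})}\le Cr^{|\gamma|-1/2}\|f\|$ for periodic $f$, which proves \eqref{est.het}. Finally, \eqref{est.v} is the sum of \eqref{est.poly} and \eqref{est.het}.
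\end{proof}

\subsection{Heterogeneous Stokes polynomials}

\begin{proof}[Proof of Theorem \ref{thm.bl}]
For each monomial $x^\alpha y^l\e_i$ with $l\ge1$, choose a solution as in Proposition \ref{prop.bl}, and extend by linearity. If $P\in\mathcal{P}_{m,0}^d$ has degree $k$, each of its monomials has $|\alpha|\le k-1$. The growth bounds therefore follow from \eqref{est.poly}, \eqref{est.pt} and \eqref{est.v}.
\end{proof}

For $P\in\cV_j$, write $w_P=P+v$, where $(v,q)=\mathscr{S}[P]$. This is the velocity of an element of $\cS_j(\Omega)$. By \eqref{est.v}, for $r\ge1$,
\begin{equation}\label{est.w}
\|\nabla w_P-\nabla P\|_{\ul{L}^2(B_{r,+})}\le C[P]r^{j-3/2},\qquad\|\nabla w_P\|_{\ul{L}^2(B_{r,+})}\le C[P]r^{j-1}.
\end{equation}
Section \ref{sec.reg} uses no other estimate of the correctors. It thus applies equally to the correctors chosen in \cite{HZ}.

\section{Large-scale regularity}\label{sec.reg}

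We follow the compactness method of Avellaneda and Lin \cite{AL87}, which was brought to rough boundaries in \cite{KP15,HP20}. It replaces the quantitative approximation step of \cite{HZ}, which relies on the Lipschitz estimate of \cite{HPZ}. The device of working at order $m+1$ to reach the sharp exponent $m$ is taken from \cite{HZ}; see also \cite[Chapter 3]{AKM19}.

Let $(f)_r$ be the mean of $f$ over $B_{r,+}$, and set
$$\|f\|_r=\Big(r^{-d}\int_{B_{r,+}}|f|^2\Big)^{1/2}.$$
This norm is comparable to $\|f\|_{\ul{L}^2(B_{r,+})}$, with constants depending only on $d$. We start with a pressure bound, obtained as in \cite{HPZ}.

\begin{lemma}\label{lem.p}
If $(u,p)$ is a weak solution of \eqref{S} and $1\le r\le R/2$, then $\|p-(p)_r\|_r\le C\|\nabla u\|_{2r}$.
\end{lemma}

\begin{proof}
Let $D=\Omega_r(0)$ and let $a$ be the mean of $p$ over $D$. Take $b$ from Theorem \ref{thm.bog} with $\nabla\cdot b=p-a$ in $D$. Testing \eqref{S} with $b$ gives $\int_D|p-a|^2=\int_D\nabla u:\nabla b$, whence $\|p-a\|_{L^2(D)}\le C\|\nabla u\|_{L^2(D)}$. The claim follows, since $B_{r,+}\subset D\subset B_{2r,+}$ and the mean is the best constant approximation in $L^2$.
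\end{proof}

\subsection{Velocity estimate}

\begin{lemma}\label{lem.step}
Let $k\ge1$. There are $\theta\in(0,1/4)$, $M\ge1$ and $\rho\ge1/\theta$, depending only on $d$, $L$ and $k$, with the following property. If $(u,p)$ is a weak solution of \eqref{S} in $B_{r,+}$ with $r\ge\rho$, then there are $P_j\in\cV_j$, $1\le j\le k$, such that
\begin{equation}\label{est.step}
r^{j-1}[P_j]\le M\|\nabla u\|_r,\qquad\Big\|\nabla u-\sum_{j=1}^k\nabla w_{P_j}\Big\|_{\theta r}\le\theta^{k-1/2}\|\nabla u\|_r.
\end{equation}
\end{lemma}

\begin{proof}
Consider any sequence of periodic bumpy John domains $\Omega^\nu$ with constant $L$, radii $r_\nu\to\infty$, and solutions $(u^\nu,p^\nu)$ in $\Omega^\nu\cap Q_{r_\nu}$ with $\|\nabla u^\nu\|_{r_\nu}=1$. We find $\theta$ and $M$, independent of the sequence, such that \eqref{est.step} holds along a subsequence. The existence of $\rho$ then follows by contradiction.

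\noindent{\bf Step 1: Blow-down.} Define
$$\tilde u^\nu(X)=r_\nu^{-1}u^\nu(r_\nu X),\qquad\tilde p^\nu(X)=p^\nu(r_\nu X)-(p^\nu)_{r_\nu/2}$$
in $Q_1\cap r_\nu^{-1}\Omega^\nu$, and extend both by zero to $Q_1$. We have $\|\nabla\tilde u^\nu\|_{L^2(Q_1)}=1$ and $\tilde u^\nu=0$ for $y<-1/r_\nu$. By the Poincar\'e inequality and Lemma \ref{lem.p},
$$\|\tilde u^\nu\|_{H^1(Q_1)}+\|\tilde p^\nu\|_{L^2(Q_{1/2})}\le C(d,L).$$
Along a subsequence, $\tilde u^\nu\to\bar u$ weakly in $H^1(Q_1)$ and strongly in $L^2(Q_1)$, and $\tilde p^\nu\to\bar p$ weakly in $L^2(Q_{1/2})$. The limit obeys the same bound, $\bar u=0$ for $y<0$, and $\cL(\bar u,\bar p)=0$ in $Q^+_{1/2}$.

\noindent{\bf Step 2: Strong convergence.} Let $0\le\psi\in C_0^\infty(Q_{1/2})$ equal $1$ on $Q_{1/4}$. Testing the equation with $\psi\tilde u^\nu$ gives
$$\int\psi|\nabla\tilde u^\nu|^2=\int\tilde u^\nu\cdot\big(\tilde p^\nu\nabla\psi-(\nabla\psi\cdot\nabla)\tilde u^\nu\big).$$
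The same identity holds for $(\bar u,\bar p)$, because $\psi\bar u\in H^1_0(Q^+_{1/2})^d$. The right-hand side pairs a strongly convergent factor with a weakly convergent one, so it passes to the limit. Therefore $\int\psi|\nabla\tilde u^\nu|^2\to\int\psi|\nabla\bar u|^2$, and $\nabla\tilde u^\nu\to\nabla\bar u$ strongly in $L^2(Q_{1/4})$.

\noindent{\bf Step 3: Taylor expansion.} Lemma \ref{lem.flat} gives $M=M(d,L,k)\ge1$ and $\bar P_j\in\cV_j$ with $[\bar P_j]\le M$ and
$$\theta^{-d/2}\Big\|\nabla\bar u-\sum_j\nabla\bar P_j\Big\|_{L^2(Q_\theta^+)}\le M\theta^k\quad\text{for all }\theta\in(0,1/4).$$
Fix $\theta\in(0,1/4)$ with $M\theta^{1/2}<1$, and put $P_j^\nu=r_\nu^{1-j}\bar P_j$. These polynomials satisfy the first bound in \eqref{est.step}. The part of $Q_\theta\cap r_\nu^{-1}\Omega^\nu$ outside $Q_\theta^+$ has measure tending to zero, so Step 2 yields
$$\limsup_{\nu\to\infty}\Big\|\nabla u^\nu-\sum_j\nabla P_j^\nu\Big\|_{\theta r_\nu}\le M\theta^k<\theta^{k-1/2}.$$
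By \eqref{est.w}, replacing $P_j^\nu$ with $w_{P_j^\nu}$ changes this norm by at most $C(\theta r_\nu)^{-1/2}$. Hence \eqref{est.step} holds for large $\nu$ in the subsequence.
\end{proof}

\begin{proposition}\label{prop.vel}
Under the assumptions of Theorem \ref{thm.reg}, there is $(w,\pi)\in\cS_m(\Omega)$ such that
$$\|\nabla u-\nabla w\|_r\le C\Big(\frac rR\Big)^m\|\nabla u\|_R,\qquad1\le r\le R.$$
\end{proposition}

\begin{proof}
We may assume $\|\nabla u\|_R=1$. Take $\theta,\rho$ from Lemma \ref{lem.step} with $k=m+1$. Let $r_i=\theta^iR$, and let $I\ge0$ be the first index with $r_I<\rho$. Note that $r_I\ge1$. Starting from $u_0=u$, apply the lemma to $u_i$ at radius $r_i$ for $0\le i<I$. This produces $P_{i,j}\in\cV_j$, and we set
$$w_{i,j}=w_{P_{i,j}},\qquad u_{i+1}=u_i-\sum_{j=1}^{m+1}w_{i,j}.$$
Each $u_i$ is again the velocity of a solution of \eqref{S}. By \eqref{est.step} and \eqref{est.w},
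$$\|\nabla u_i\|_{r_i}\le\theta^{i(m+1/2)},\qquad\|\nabla w_{i,j}\|_s\le C\Big(\frac s{r_i}\Big)^{j-1}\theta^{i(m+1/2)}\quad\text{for } s\ge1.$$

Discard the terms of top degree and define $w=\sum_{i<I}\sum_{j\le m}w_{i,j}$. This is the velocity of some $(w,\pi)\in\cS_m(\Omega)$. For $0\le n\le I$,
$$u-w=u_n+\sum_{i<n}w_{i,m+1}-\sum_{n\le i<I}\sum_{j\le m}w_{i,j}.$$
Consequently,
$$\|\nabla u-\nabla w\|_{r_n}\le\theta^{n(m+1/2)}+C\theta^{nm}\sum_{i<n}\theta^{i/2}+C\theta^{n(m-1)}\sum_{i\ge n}\theta^{3i/2}\le C\theta^{nm}.$$
This is the assertion for $r=r_n$. It implies the general case, since every $r\in[1,R]$ satisfies $r\le r_n\le\rho r$ for some $n\le I$.
\end{proof}

\subsection{Pressure estimate}

\begin{proof}[Proof of Theorem \ref{thm.reg}]
Assume $\|\nabla u\|_R=1$. Take $(w,\pi)$ from Proposition \ref{prop.vel} and put $f=p-\pi$. The pair $(u-w,f)$ solves \eqref{S}, so Lemma \ref{lem.p} gives
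$$\|f-(f)_r\|_r\le C(r/R)^m,\qquad1\le r\le R/2.$$
In particular, $|(f)_r-(f)_s|\le C(r/R)^m$ whenever $\max(1,r/2)\le s\le r$. Summing over the radii $r,r/2,r/4,\dots$ down to $1$, we obtain $|(f)_r-(f)_1|\le C(r/R)^m$. The theorem follows with $c_p=(f)_1$.
\end{proof}

\subsection{Liouville theorem}

As in \cite[Subsection 4.4]{HZ}, Theorem \ref{thm.reg} identifies all flows of polynomial growth.

\begin{proposition}
Suppose that $(u,p)$ is a weak solution of \eqref{S} for every $R>1$, and that $\|\nabla u\|_R=o(R^m)$ as $R\to\infty$. Then $(u,p)\in\cS_m(\Omega)$.
\end{proposition}

\begin{proof}
The space $\cS_m(\Omega)$ is finite-dimensional and contains the pairs $(0,c)$ with $c\in\R$. Fix $r>1$ and let $R\to\infty$ in Theorem \ref{thm.reg}. We find $(w,\pi)\in\cS_m(\Omega)$ with $(\nabla w,\pi)=(\nabla u,p)$ in $B_{r,+}$, and the no-slip condition gives $w=u$ there. Thus the elements of $\cS_m(\Omega)$ that agree with $(u,p)$ in $B_{r,+}$ form a nonempty affine subspace. These subspaces decrease with $r$, so they have a common element.
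\end{proof}

\end{document}
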